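\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\def\Ind{\operatorname{Ind}}
\def\Wh{\operatorname{Wh}}
\def\Ad{\operatorname{Ad}}
\def\diag{\operatorname{diag}}
\def\Fr{\mathrm{Fr}}
\def\bC{\mathbb C}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\bA{\mathbb A}
\def\cO{\mathcal O}
\newcommand{\sect}[1]{\medskip\begin{center}\bf #1\end{center}\nopagebreak}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1}.}
\newcommand{\head}[1]{\medskip\noindent{\it #1}.}

\begin{document}

\title{\bf Generic Representations and Arthur Parameters:\\
A Short Proof of Shahidi's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shahidi proved that the $L$--packet attached to an Arthur parameter is tempered
if it has a generic member, provided the local Langlands correspondence for
proper Levi subgroups preserves certain $L$--functions. Assuming a conjecture of
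Arthur and Clozel, he deduced that locally generic cusp forms are tempered almost
everywhere. We give short proofs of both theorems under the same hypotheses.
The global theorem is reduced to a two--term recursion in rank one, with no use
of $L$--functions, intertwining operators or the Casselman--Shalika formula.
The local theorem follows from the functional equation defining its
$L$--functions and the exactness of the Whittaker functor.
\end{abstract}

\sect{1.\ \ Introduction}

Cusp forms on a quasisplit group $G$ over a number field need not be tempered,
but the generic ones are expected to be. Shahidi \cite{S11} explained this
expectation by means of Arthur parameters. Such a parameter $\psi$ determines a
Langlands parameter $\phi_\psi$, and his main local result is: {\it if the
$L$--packet of $\phi_\psi$ has a generic member, then $\phi_\psi$ is tempered
(Theorem 5.1)}. It assumes that Artin and Langlands--Shahidi $L$--functions
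agree on proper Levi subgroups. No assumption is needed for unramified
representations (Theorem 4.1), and this case gives his main global result:
{\it under a conjecture of Arthur and Clozel, a locally generic cuspidal
representation is tempered at almost all places (Theorem 6.2)}. We prove these
three theorems here in their original generality and with their original numbers.

The proof in \cite{S11} passes through the irreducibility of a standard module.
It relies on the standard module conjecture \cite{V,HM,HO}, the tempered
$L$--function conjecture \cite{HO} and an irreducibility criterion of Casselman
and Shahidi \cite{CSh}. For $p$--adic groups a second route is now available.
Gan and Ichino \cite[Appendix B]{GI} proved, under a longer list of hypotheses on
the local correspondence, that a packet is generic exactly when its adjoint
$L$--function is regular at $s=1$. Cunningham, Dijols, Fiori and Zhang
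\cite{CDFZ} showed that this regularity means that the parameter has an open orbit
in its Vogan variety, and that open parameters of Arthur type are tempered.
A third route, through the $p$--adic Kazhdan--Lusztig hypothesis, is taken in
\cite{BCFZ}. The unramified case also follows from Li's criterion for a spherical
representation to be generic \cite{Li}. The proofs of that criterion known to us
use the Casselman--Shalika formula \cite{CS} or the Iwahori--Hecke algebra; see
\cite{BM} and the recent paper of Luo \cite{Lu}.

We use none of these theorems on irreducibility and genericity. In the unramified
case, a non--trivial Arthur $SL_2$ forces a linear relation among the translates
of the spherical vector of a Levi subgroup of semisimple rank one. The relation
makes the values of any Whittaker function along the torus a geometric
progression. Since these values vanish far out in one direction, they all vanish.
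Together with the Satake classification and Rodier's theorem, this proves Theorems
4.1 and 6.2. Reduction to $SL_2$ and $SU_3$ is a standard device (cf.~\cite{CS}),
and so is ruling out a Fourier coefficient by inducing an unramified component
from a character of a larger Levi subgroup (cf.~\cite{GRS}). What we add is the
finite identity (4.5), which handles $SU_3$ for all generic characters at once and
without computing an integral.

The hypothesis of Theorem 5.1 concerns $L$--functions which are defined by a
functional equation for Whittaker functionals. We evaluate that equation at one
point. Genericity makes its left side non--zero, while the nilpotent element of the
Arthur $SL_2$ makes its right side zero. The first of these observations is the
use of exactness made by Gan and Ichino in \cite[Appendix B]{GI}, which is the
closest earlier work. The second is a form of Shahidi's own observation in
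\cite{S11}. Thus in the ramified case we claim no new mechanism. The
simplification is that these two observations suffice, over archimedean and
$p$--adic fields alike, so that reducibility, the adjoint $L$--function and the
geometry of orbits all drop out.

Section 2 states the two facts on Whittaker functionals that we need, and Section 3
fixes notation for parameters. Sections 4 and 5 prove the local theorems and are
independent of each other. Section 6 deduces the global theorem from Section 4.

\sect{2.\ \ Preliminaries}

Until Section 6, $k$ is a local field of characteristic zero and $G$ is a
quasisplit connected reductive group over $k$. Let $B=TU$ be a Borel subgroup over
$k$ and $A_0$ the maximal split torus of $T$. Representations are smooth and of
finite length. For archimedean $k$ they are Fr\'echet representations of moderate
growth, subrepresentations are closed and functionals are continuous. Induction is
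normalized, and groups act on induced representations by right translation.

A $k$--splitting of $G$ and a non--trivial additive character of $k$ define a
{\it generic character} $\chi$ of $U(k)$. It is non--trivial on the root subgroup
of each simple root of $A_0$ and trivial on the $k$--points of the derived group of
$U$. Conjugation by $T(k)$ permutes the generic characters. For a representation
$V$ of $G(k)$, let $\Wh_\chi(V)$ be the space of functionals $\ell$ with
$\ell(uv)=\chi(u)\ell(v)$ for $u\in U(k)$ and $v\in V$. We call $V$ {\it generic} if
$\Wh_\chi(V)\ne0$ for some $\chi$.

(2.1) {\it The functor $\Wh_\chi$ is exact. In particular, a Whittaker functional on
a subrepresentation extends to the whole representation, and a non--generic
representation has no generic subquotient.}

For $p$--adic $k$ this is elementary, because $U(k)$ is an increasing union of
compact groups \cite[2.35]{BZ}. For archimedean $k$ it goes back to Kostant
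\cite{K}; see \cite[\S\S8--9]{CHM}.

Let $P=MN$ be a standard parabolic subgroup and $\overline P=M\overline N$ its
opposite. Let $\sigma$ be a representation of $M(k)$, which we take to be
irreducible and tempered if $k$ is archimedean. For $\nu\in X^*(M)_k\otimes\bC$,
let $\sigma_\nu$ be the twist of $\sigma$ by the corresponding character, where
$\theta\otimes s$ corresponds to $|\theta|^s$. Write $\chi_M$ for the restriction
of $\chi$ to $(U\cap M)(k)$.

(2.2) {\it For $\ell\in\Wh_{\chi_M}(\sigma)$, the Jacquet integral
\[
\lambda'_\nu(f)=\int_{N(k)}\ell(f(n))\,\chi(n)^{-1}\,dn,
\qquad f\in\Ind_{\overline P}^G\sigma_\nu,
\]
continues to an entire function of $\nu$. For every $\nu$, the map
$\ell\mapsto\lambda'_\nu$ is a bijection from $\Wh_{\chi_M}(\sigma)$ onto
$\Wh_\chi(\Ind_{\overline P}^G\sigma_\nu)$.}

See \cite{Ro} and \cite[\S\S1--2]{CS} for $p$--adic $k$, and
\cite[\S\S15.4, 15.6]{W} for archimedean $k$. Every parabolic subgroup is conjugate
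to some $\overline P$, so {\it a representation induced from a non--generic one is
non--generic}. This consequence, due to Rodier, is the only part of (2.2) needed in
Section 4.

\sect{3.\ \ Arthur Parameters}

Let $L_k$ be the Weil group $W_k$ if $k$ is archimedean, and $W_k\times SL_2(\bC)$
otherwise. A Langlands parameter $\phi\colon L_k\to{}^LG$ is {\it tempered} if
$\phi(W_k)$ has bounded projection to $\widehat G$. An {\it Arthur parameter}
\cite{A} is a pair $\psi=(\phi,\rho)$, taken up to $\widehat G$--conjugacy, of a
tempered parameter $\phi$ and an algebraic homomorphism
$\rho\colon SL_2(\bC)\to\widehat G$ whose images commute. Let $(X,H,Y)$ be the image
under $d\rho$ of the standard basis of $\mathfrak{sl}_2$. The Langlands parameter
attached to $\psi$ is
\[
\phi_\psi(w)=\phi(w)\,\rho\bigl(\diag(|w|^{1/2},|w|^{-1/2})\bigr)
=\phi(w)\,|w|^{H/2}.\tag{3.1}
\]
We shall use only the following relations:
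\[
\Ad\phi(L_k)\text{ fixes }X,\ H\text{ and }Y,\qquad
[H,X]=2X,\qquad [H,Y]=-2Y.\tag{3.2}
\]
If $X=0$ or $Y=0$, then $\rho=1$ and $\phi_\psi=\phi$ is tempered.

We recall the definition of the packet $\Pi(\phi_\psi)$. Conjugate $\psi$ so that $H$
is a dominant element of $\operatorname{Lie}(\widehat T)=X^*(T)\otimes\bC$. Since
$\phi(L_k)$ fixes $H$, each Galois translate of $H$ is $\widehat G$--conjugate to
$H$. It is also dominant, and so equals $H$. Hence $H$ defines a standard parabolic
subgroup $P=MN$ over $k$, for which ${}^L\!M$ is the centralizer of $H$ and
$\widehat{\mathfrak n}$ is the sum of the positive eigenspaces of
$\operatorname{ad}H$. Then $\phi$ is a tempered parameter for $M$, and $\nu_0=H/2$
lies in the open positive chamber of $X^*(M)_k\otimes\bR$. The members of
$\Pi(\phi_\psi)$ are the Langlands quotients $J(\nu_0,\sigma)$, where $\sigma$ runs
over the irreducible tempered representations of $M(k)$ with parameter $\phi$.

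Here, as in the Langlands classification (\cite{La}, \cite[IV.4, XI.2]{BW}),
$J(\nu,\sigma)$ is the image of
\[
A_\nu\colon\Ind_P^G\sigma_\nu\longrightarrow\Ind_{\overline P}^G\sigma_\nu,
\qquad A_\nu f(g)=\int_{\overline N(k)}f(\bar ng)\,d\bar n.\tag{3.3}
\]
This integral converges and is holomorphic in $\nu$ when $\operatorname{Re}\nu$ lies
in the open positive chamber.

\sect{4.\ \ Unramified Representations}

In this section $k$ is $p$--adic, with uniformizer $\varpi$ and residue field of
order $q$, and $G$ is unramified. An irreducible representation is {\it unramified}
if it has a non--zero vector fixed by some hyperspecial maximal compact subgroup $K$.

\stmt{Theorem 4.1}
{\it Let $\pi$ be an unramified generic member of $\Pi(\phi_\psi)$. Then $\rho=1$ and
$\pi$ is tempered.}

We recall the Satake classification (\cite[\S\S3--4]{Ca}, \cite[\S\S6--7, 10.4]{B}).
Conjugate $K$ so that it fixes a hyperspecial point of the apartment of $A_0$. For an
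unramified character $\mu$ of $T(k)$, the representation $\Ind_B^G\mu$ has exactly
one irreducible subquotient $\pi(\mu)$ with a $K$--fixed vector. Every irreducible
representation with a $K$--fixed vector is of this form, and $\pi(\mu)$ depends only
on the orbit of $\mu$ under the Weyl group of $A_0$. Let $\Fr\in W_k$ be a Frobenius
element with $|\Fr|=q^{-1}$. The parameter of $\pi(\mu)$ sends $\Fr$ to a conjugate
of $c=t\rtimes\Fr$, where $t\in\widehat T$ satisfies
\[
\eta(t)=\mu(\eta(\varpi))\qquad
\text{for all }\eta\in X_*(A_0)=X^*(\widehat T)^{\Fr}.\tag{4.2}
\]
The next proposition is one half of Li's criterion \cite{Li}. We prove it directly.

\stmt{Proposition 4.3}
{\it If $q$ is an eigenvalue of $\Ad(c)$ on $\operatorname{Lie}(\widehat G)$, then
$\pi(\mu)$ is not generic.}

\head{Proof}
{\it Step 1: reduction to rank one.}
For an indivisible root $\alpha$ of $A_0$, let $\widehat{\mathfrak u}_\alpha$ be the
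sum of the root spaces of the $\beta^\vee$, where $\beta$ runs over the roots of $T$
that restrict to $\alpha$ or $2\alpha$. These spaces and
$\operatorname{Lie}(\widehat T)$ are stable under $\Ad(c)$, and their direct sum is
$\operatorname{Lie}(\widehat G)$. Since $\Ad(c)$ has finite order on
$\operatorname{Lie}(\widehat T)$, the eigenvalue $q$ occurs in some
$\widehat{\mathfrak u}_\alpha$. After conjugating $\mu$, $t$ and $\alpha$ by the Weyl
group of $A_0$, we may assume that $\alpha$ is simple.

Let $M_\alpha$ be the standard Levi subgroup whose only simple root is $\alpha$.
Let $f$ be the spherical vector of $\Ind_{B\cap M_\alpha}^{M_\alpha}\mu$ with $f(1)=1$,
and let $V$ be the subrepresentation it generates. Inducing $V$ to $G$ gives a
subrepresentation of $\Ind_B^G\mu$ which contains the spherical vector, and which
therefore has $\pi(\mu)$ as a subquotient. By (2.1) and (2.2), it suffices to show
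that $V$ is not generic.

Let $S$ be the group of $k$--points of the simply connected cover of the derived
group of $M_\alpha$. Then $S$ is $SL_2(F)$ or $SU_3(E/F)$, where $F/k$ is unramified
of some degree $d$, the extension $E/F$ is unramified quadratic, and the hermitian
form is $x_1\bar x_3+x_2\bar x_2+x_3\bar x_1$. We choose this identification so that
diagonal, upper triangular and integral matrices map into $T$, $B$ and $K$,
respectively. Put
\[
Q=q^d,\qquad a=\diag(\varpi,\varpi^{-1})\ \text{ or }\ \diag(\varpi,1,\varpi^{-1}),
\qquad \xi=(\mu\delta^{1/2})(a),
\]
where $\delta$ is the modulus character of $B\cap M_\alpha$. The image of $a$ in
$T(k)$ is $\eta(\varpi)$, where $\eta$ is the sum of the absolute simple coroots of
$M_\alpha$. Thus $\mu(a)=\eta(t)$ by (4.2).

For $SL_2$, the space $\widehat{\mathfrak u}_\alpha$ has a basis of $d$ simple root
vectors, permuted cyclically by $\Fr$. So $\Ad(c)^d$ acts on it by $\mu(a)$. Hence
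$\mu(a)=Q$, while $\delta^{1/2}(a)=Q^{-1}$.

For $SU_3$, a basis consists of $2d$ simple root vectors $X_i=\Fr^iX_0$,
$i\in\bZ/2d\bZ$, and the $d$ brackets $[X_i,X_{i+d}]$, $0\le i<d$. On the span of the
$X_i$, the operator $\Ad(c)^{2d}$ acts by $\mu(a)$. On the span of the brackets,
$\Ad(c)^d$ acts by $-\mu(a)$, because $\Fr^d$ interchanges the two entries of each
bracket. Hence $\mu(a)=Q^2$ or $-Q$, while $\delta^{1/2}(a)=Q^{-2}$. We conclude that
\[
\xi=1,\qquad\text{or else}\qquad S=SU_3(E/F)\ \text{ and }\ \xi=-Q^{-1}.\tag{4.4}
\]

{\it Step 2: a relation among translates of $f$.}
The group $M_\alpha(k)$ is the product of $T(k)$ and the image of $S$, so elements of
$V$ are determined by their pullbacks to $S$. Let $v$ be the valuation with
$v(\varpi)=1$, and for a row vector $x$ put $v(x)=\min_i v(x_i)$. By the Iwasawa
decomposition,
\[
f(g)=\xi^{-v(x)},\qquad\text{where $x$ is the last row of }g\in S.
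\]
If $\xi=1$, then $f$ is constant on $S$, and so $a^{-1}f=f$.

Suppose that $\xi=-Q^{-1}$. For $y\in E$ of trace zero, let $u(y)\in S$ be the
unipotent matrix whose only non--zero entry off the diagonal is $y$, in position
$(1,3)$. Let $R$ be a set of representatives for the trace zero elements of
$\varpi^{-1}\cO_E$ modulo those of $\cO_E$. It has $Q$ elements. We claim that
\[
a^{-1}f+\sum_{y\in R}u(y)f=0.\tag{4.5}
\]
The last row $x$ of any $g\in S$ is isotropic, so $2v(x_2)\ge v(x_1)+v(x_3)$ and
$v(x)=\min(v(x_1),v(x_3))$. The value at $g$ of the left side of (4.5) is therefore
\[
(-Q)^{\min(v(x_1)-1,\;v(x_3)+1)}+\sum_{y\in R}(-Q)^{\min(v(x_1),\;v(x_3+yx_1))}.
\]
If $m=v(x_3)\le v(x_1)-2$, which includes the case $x_1=0$, this is
$(-Q)^{m+1}+Q(-Q)^m=0$. Otherwise we may scale $x$ so that $x_1=1$ and
$v(x_3)\ge-1$. The trace $x_3+\bar x_3=-x_2\bar x_2$ is then zero or has even
valuation at least $-1$, so it is integral. Since the trace maps $\cO_E$ onto $\cO_F$,
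the element $x_3+y$ is integral for exactly one $y\in R$, and has valuation $-1$ for
the others. The value is thus $-Q^{-1}+1-(Q-1)Q^{-1}=0$. This proves (4.5).

{\it Step 3: the recursion.}
Let $\chi$ be any generic character of $(U\cap M_\alpha)(k)$, let
$\ell\in\Wh_\chi(V)$, and put $W(n)=\ell(a^nf)$. The elements $a^nu(y)a^{-n}$ map into
the derived group of $U\cap M_\alpha$, on which $\chi$ is trivial. Applying
$\ell\circ a^n$ to the relation of Step 2, we get in the two cases of (4.4)
\[
W(n-1)=W(n)\qquad\text{or}\qquad W(n-1)=-Q\,W(n)\qquad(n\in\bZ).\tag{4.6}
\]
The vector $a^nf$ is fixed by the $a^n$--conjugate of $K\cap(U\cap M_\alpha)(k)$.
These groups exhaust $(U\cap M_\alpha)(k)$ as $n\to-\infty$. For $n\ll0$ the character
$\chi$ is therefore non--trivial on them, and $W(n)=0$. By (4.6), $\ell(f)=W(0)=0$.

The same argument applies to $\ell\circ b$ for $b\in T(k)$, since this is a Whittaker
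functional for a conjugate of $\chi$. So $\ell(bf)=0$ for all $b\in T(k)$. By the
Iwasawa decomposition of $M_\alpha(k)$, $\ell$ vanishes on every translate of $f$.
Hence $\ell=0$. \qed

\head{Proof of Theorem 4.1}
Write $\pi=\pi(\mu)$, so that $c$ is conjugate to $\phi_\psi(\Fr)$. By (3.1) and (3.2),
$\Ad(\phi_\psi(\Fr))Y=qY$. Proposition 4.3 forces $Y=0$, and so $\rho=1$. The powers
of $c$ now have bounded projection to $\widehat G$, so $\mu$ is unitary by (4.2).
Hence $\pi$ is tempered. \qed

\sect{5.\ \ Proof of the Main Local Result}

We return to arbitrary $k$ and $G$. For a standard parabolic subgroup $P=MN$, let $r$
be the adjoint action of ${}^L\!M$ on $\widehat{\mathfrak n}$ and $\tilde r$ its
contragredient. For a parameter $\phi$ of $M$, put $\phi_\nu(w)=\phi(w)|w|^\nu$. For an
irreducible generic tempered representation $\sigma$ of $M(k)$, let
$L(s,\sigma_\nu,r)$ and $L(s,\sigma_\nu,\tilde r)$ be the Langlands--Shahidi
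$L$--functions. We follow the conventions of \cite{S90,S11}, which account for the
contragredient in (5.2).

\stmt{Theorem 5.1}
{\it Assume that, for every proper $P=MN$, the local Langlands correspondence attaches
to each irreducible generic tempered representation $\sigma$ of $M(k)$ a tempered
parameter $\phi$ satisfying
\[
L(s,r\circ\phi_\nu)=L(s,\sigma_\nu,\tilde r).\tag{5.2}
\]
Let $\psi=(\phi,\rho)$ be an Arthur parameter for $G$. If $\Pi(\phi_\psi)$ contains a
generic representation, then $\rho=1$ and $\phi_\psi$ is tempered.}

Both sides of (5.2) are meromorphic in $\nu$, so it does not matter whether it is
assumed in the positive chamber or for all $\nu$.

We recall what the construction of these $L$--functions provides. Let
$0\ne\ell\in\Wh_{\chi_M}(\sigma)$ and let $\lambda'_\nu$ be as in (2.2). Let
$\lambda_\nu$ be the Jacquet integral of $\ell$ on $\Ind_P^G\sigma_\nu$, formed with a
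Weyl group representative compatible with $\chi$; it is also entire in $\nu$. Then
there is an identity of meromorphic functions
\[
\lambda'_\nu\circ A_\nu
=e(\nu)\,\frac{L(0,\sigma_\nu,\tilde r)}{L(1,\sigma_\nu,r)}\;\lambda_\nu,\tag{5.3}
\]
in which $e$ and the reciprocals of the $L$--functions are entire. Moreover, since
$\sigma$ is unitary,
\[
L(s,\sigma_\nu,r)=\overline{L(\bar s,\sigma_{-\nu},\tilde r)}
\qquad\text{for real }\nu.\tag{5.4}
\]
The scalar in (5.3) is the inverse of the local coefficient of \cite{S81}. For
$p$--adic $k$ the $L$--functions are defined by factoring it: see
\cite[Theorem 3.5 and \S7]{S90}, together with the product formula of \cite[\S3]{S81}
when $P$ is not maximal. For archimedean $k$ they are the Artin factors, and (5.3) is
the main theorem of \cite{S85}.

We also recall that Artin $L$--functions have no zeros, that the $L$--function of a
representation of $L_k$ which is bounded on $W_k$ is holomorphic for
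$\operatorname{Re}s>0$, and that $L(s,\mathbf 1)$ has a pole at $s=0$. All three facts
are visible in the formulas which define them \cite[\S\S3--4]{T}.

\head{Proof of Theorem 5.1}
Suppose that $\rho\ne1$, and take $P=MN$ and $\nu_0=H/2$ as in Section 3. Then $X$ is a
non--zero element of $\widehat{\mathfrak n}$, so $P$ is proper. Let $J=J(\nu_0,\sigma)$
be a generic member of $\Pi(\phi_\psi)$.

By (2.1), a non--zero Whittaker functional on $J$ extends to
$\Ind_{\overline P}^G\sigma_{\nu_0}$. By (2.2), the extension is the Jacquet integral
$\lambda'_{\nu_0}$ of some $\ell\ne0$. So $\sigma$ is generic, and (5.2)--(5.4) apply
to it. Since $J$ is the image of $A_{\nu_0}$, the left side of (5.3) is non--zero at
$\nu_0$.

Now consider the right side. For $\nu$ near $\nu_0$, the representation
$r\circ\phi_\nu$ is a sum of representations bounded on $W_k$, each twisted by some
$|\cdot|^z$ with $\operatorname{Re}z>0$. By (5.2), the numerator in (5.3) is therefore
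holomorphic at $\nu_0$. On the other hand, (3.2) gives
\[
r(\phi_{-\nu_0}(w))X=|w|^{-1}X.
\]
Thus $|\cdot|^{-1}$ is a summand of the semisimple representation
$r\circ\phi_{-\nu_0}$, and $L(s,r\circ\phi_{-\nu_0})$ has a pole at $s=1$. By (5.2) and
(5.4), $L(1,\sigma_{\nu_0},r)^{-1}=0$. So the right side of (5.3) vanishes at $\nu_0$,
a contradiction. \qed

Over $\bR$ and $\bC$ the hypothesis holds by \cite{La,S85}, and we recover:

\stmt{Corollary 5.5}
{\it If $k$ is archimedean and $\Pi(\phi_\psi)$ contains a generic representation, then
$\Pi(\phi_\psi)$ is tempered.}

\head{Remark 5.6}
The argument in \cite[\S3]{S11} selects a single root vector fixed by $\phi(L_k)$.
Working with $X$ itself removes that step, and also covers the parameters for which no
such root vector exists. For example, let $G=GL_4$ and let $\psi$ be the tensor product
of an irreducible bounded two--dimensional representation $\tau$ of $W_k$ with the
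standard representation of $SL_2(\bC)$. The fixed vectors in
$\widehat{\mathfrak n}\cong\operatorname{End}(\tau)$ are the scalars, and none of them
has rank one.

\sect{6.\ \ Ramanujan Conjecture}

Now let $G$ be a quasisplit connected reductive group over a number field $k$, and let
$\pi=\otimes_v\pi_v$ be a unitary cuspidal representation of $G(\bA_k)$. It is
{\it locally generic} if every $\pi_v$ is generic. The local generic characters need not
come from a global one. The global hypothesis of \cite{S11} is the following.

\stmt{Conjecture 6.1 (Arthur; Clozel \cite[Conjecture 2A]{Cl})}
{\it At all but finitely many finite places $v$, the component $\pi_v$ lies in the
$L$--packet $\Pi(\phi_{\psi_v})$ attached to its Arthur parameter $\psi_v$.}

\stmt{Theorem 6.2}
{\it If $\pi$ is locally generic and satisfies Conjecture 6.1, then $\pi_v$ is tempered
for almost all $v$.}

\head{Proof}
Outside a finite set of places, $G$ and $\pi_v$ are unramified and $\pi_v$ is a generic
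member of $\Pi(\phi_{\psi_v})$. Apply Theorem 4.1. \qed

\head{Remark 6.3}
This proof assumes no relation among the $\psi_v$. If they are the localizations of one
global parameter, as Arthur's conjectures predict, then $\rho$ does not depend on $v$.
It is then enough to apply Theorem 4.1 at a single place outside the finite set above,
and we may choose one at which $G$ splits. There $SU_3$ does not occur, $\xi=1$, and the
representation $V$ of Section 4 is one--dimensional. The whole argument then reads as
follows: if $\rho\ne1$, then $\pi_v$ is a subquotient of a representation induced from a
character of a Levi subgroup larger than $T$, and so it is not generic.

\begin{thebibliography}{99}
\parskip=0pt
\small

\bibitem{A} J.~Arthur, {\it Unipotent automorphic representations: conjectures},
Ast\'erisque 171--172 (1989), 13--71.

\bibitem{BCFZ} K.~Balodis, C.~Cunningham, A.~Fiori and Q.~Zhang, {\it Generic
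representations and orbits with smooth closure}, arXiv:2504.04163.

\bibitem{BM} D.~Barbasch and A.~Moy, {\it Whittaker models with an Iwahori fixed
vector}, Contemp. Math. 177 (1994), 101--105.

\bibitem{BZ} I.~N.~Bernstein and A.~V.~Zelevinsky, {\it Representations of the group
$GL(n,F)$ where $F$ is a non--archimedean local field}, Russian Math. Surveys 31:3
(1976), 1--68.

\bibitem{B} A.~Borel, {\it Automorphic $L$--functions}, Proc. Sympos. Pure Math. 33,
Part 2 (1979), 27--61.

\bibitem{BW} A.~Borel and N.~Wallach, {\it Continuous Cohomology, Discrete Subgroups,
and Representations of Reductive Groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{Ca} P.~Cartier, {\it Representations of $p$--adic groups: a survey}, Proc.
Sympos. Pure Math. 33, Part 1 (1979), 111--155.

\bibitem{CHM} W.~Casselman, H.~Hecht and D.~Mili\v ci\'c, {\it Bruhat filtrations and
Whittaker vectors for real groups}, Proc. Sympos. Pure Math. 68 (2000), 151--190.

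\bibitem{CSh} W.~Casselman and F.~Shahidi, {\it On irreducibility of standard modules
for generic representations}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998), 561--589.

\bibitem{CS} W.~Casselman and J.~Shalika, {\it The unramified principal series of
$p$--adic groups II. The Whittaker function}, Compositio Math. 41 (1980), 207--231.

\bibitem{Cl} L.~Clozel, {\it Spectral theory of automorphic forms}, in Automorphic Forms
and Applications, IAS/Park City Math. Ser. 12, Amer. Math. Soc., 2007.

\bibitem{CDFZ} C.~Cunningham, S.~Dijols, A.~Fiori and Q.~Zhang, {\it Generic
representations, open parameters and ABV--packets for $p$--adic groups},
arXiv:2404.07463.

\bibitem{GI} W.~T.~Gan and A.~Ichino, {\it The Gross--Prasad conjecture and local theta
correspondence}, Invent. Math. 206 (2016), 705--799.

\bibitem{GRS} D.~Ginzburg, S.~Rallis and D.~Soudry, {\it The Descent Map from Automorphic
Representations of $GL(n)$ to Classical Groups}, World Scientific, 2011.

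\bibitem{HM} V.~Heiermann and G.~Mui\'c, {\it On the standard modules conjecture},
Math. Z. 255 (2007), 847--853.

\bibitem{HO} V.~Heiermann and E.~Opdam, {\it On the tempered $L$--function conjecture},
Amer. J. Math. 135 (2013), 777--799.

\bibitem{K} B.~Kostant, {\it On Whittaker vectors and representation theory},
Invent. Math. 48 (1978), 101--184.

\bibitem{La} R.~P.~Langlands, {\it On the classification of irreducible representations
of real algebraic groups}, Math. Surveys Monogr. 31 (1989), 101--170.

\bibitem{Li} J.-S.~Li, {\it Some results on the unramified principal series of $p$--adic
groups}, Math. Ann. 292 (1992), 747--761.

\bibitem{Lu} Y.~Luo, {\it A tale of two idempotents: Casselman--Shalika and spherical
genericity}, arXiv:2607.28354.

\bibitem{Ro} F.~Rodier, {\it Whittaker models for admissible representations of reductive
$p$--adic split groups}, Proc. Sympos. Pure Math. 26 (1973), 425--430.

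\bibitem{S81} F.~Shahidi, {\it On certain $L$--functions}, Amer. J. Math. 103 (1981),
297--355.

\bibitem{S85} F.~Shahidi, {\it Local coefficients as Artin factors for real groups},
Duke Math. J. 52 (1985), 973--1007.

\bibitem{S90} F.~Shahidi, {\it A proof of Langlands' conjecture on Plancherel measures;
complementary series for $p$--adic groups}, Ann. of Math. 132 (1990), 273--330.

\bibitem{S11} F.~Shahidi, {\it Arthur packets and the Ramanujan conjecture},
Kyoto J. Math. 51 (2011), 1--23; arXiv:1007.2132.

\bibitem{T} J.~Tate, {\it Number theoretic background}, Proc. Sympos. Pure Math. 33,
Part 2 (1979), 3--26.

\bibitem{V} D.~Vogan, {\it Gelfand--Kirillov dimension for Harish-Chandra modules},
Invent. Math. 48 (1978), 75--98.

\bibitem{W} N.~Wallach, {\it Real Reductive Groups II}, Academic Press, 1992.

\end{thebibliography}

\end{document}
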